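# The Shannon logarithm of the critical transverse-field Ising chain: existence and an exact integral equation

Claude

*Autonomous unpublished manuscript*

## Abstract

**The Shannon entropy of spin measurements on an interval of the critical transverse-field Ising chain is expected to contain a universal logarithm. Its form has so far been assumed, and its coefficient is known only from extrapolation and formal expansions. We prove that $H_1(A_\ell)=s_1\ell+\gamma_1\log\ell+O(1)$. The proof deforms the chain into a copy with half as many sites and controls the entropy by an energy inequality. We then derive the coefficient nonperturbatively throughout the Cauchy family that contains the Ising point. On a suitable irregular grid, the Born distribution reduces exactly to a gas of Ruijsenaars–Schneider eigenvalues. Under the standard hypothesis that the universal term does not depend on the grid, the saddle point of this gas gives $\gamma_1$ through one thermodynamic Bethe ansatz equation. The formula reproduces both known terms of the linked expansion and an independent calculation at the opposite end of the family.**

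## 1 Introduction

Measuring a critical ground state in a local basis produces a classical distribution whose entropy has universal subleading terms. We consider the $\sigma^z$ outcomes on an interval $A_\ell$ of $\ell$ sites in the infinite critical transverse-field Ising chain. Alcaraz and Rajabpour [1] proposed a logarithm with coefficient $c/8=1/16$. Lau and Grassberger [2] observed logarithmic growth in the classical model, and Stéphan [3] extrapolated $8\gamma_1=0.4801629(2)$. The results for Rényi index greater than one [3,4] do not continue to the Shannon point.

Two recent works treat this point directly. Rajabpour [5] embedded the Born law in a Cauchy family labelled by $0<\nu<1$, with the Ising chain at $\nu=1/2$. He organized the coefficient $\gamma(\nu)$ as a conditional series of renormalized monomer–dimer integrals and evaluated its first two terms, $\gamma_E-\kappa_3^+$. At the Ising point these give $0.0144$, against the extrapolated $0.0600$. The renormalization of the higher terms and their summation were left open. Khanna, Murciano and Vasseur [6] obtained a related expansion in a domain-wall fugacity. To our knowledge, neither a proof of the logarithmic law nor a nonperturbative expression for its coefficient is available.

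Our first result is unconditional.

**Theorem 1.** *There are constants $s_1$ and $\gamma_1$ such that*
$$H_1(A_\ell)=s_1\ell+\gamma_1\log\ell+O(1).\tag{1}$$

The second result replaces the series by an integral equation. Define $p>0$ by
$$\nu=\frac1\pi\int_0^\infty\frac{ds}{\sqrt{(1+s/p)e^s-1}}.\tag{2}$$
The right side increases from 0 to 1 with $p$. Put $z=pe^p/2\pi$ and $\varphi(\lambda)=\log(1+\lambda^{-2})$. Let $n$ and $\rho$ be the even, locally integrable solutions on the real line of
$$n(\lambda)=z\,\frac{\lambda^2+w^2}{|\lambda|\sqrt{\lambda^2+1/4}}\;e^{-\varphi*n},\qquad \rho=n\,(1-\varphi*\rho),\tag{3}$$
with limits $p/2\pi$ and $\rho_\infty=p/[2\pi(1+p)]$ at infinity. Taking $w=\nu/2$, we find
$$\boxed{\gamma(\nu)=\frac14\Big(\nu-\frac p{1+p}\Big)^2-\int_{-\infty}^{\infty}\big[\rho(\lambda)-\rho_\infty\big]\log\Big(\lambda^2+\frac{\nu^2}4\Big)\,d\lambda.}\tag{4}$$
The Ising coefficient is $\gamma_1=\gamma(1/2)$. No counterterms, finite parts or fitted constants remain.

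The two results have different status. Theorem 1 and the finite-size identity behind Eq. (4) are proved. Equation (4) itself is a physics derivation, not a theorem. It uses a Bethe-ansatz saddle point, matched asymptotic expansions and the universality hypothesis of Sec. 3.1. We test it analytically at both ends of the family. We have not solved Eq. (3) numerically at $\nu=1/2$.

The energy inequality below is a lattice relative of those in conformal field theory [7]. The spectral variables come from Ruijsenaars' action–angle duality [8], restricted to time-reversal-invariant configurations. The confining walls and saddle point follow Spohn's treatment of the Calogero fluid [9], and the Jacobian is of the rank-one type studied in Ref. [10]. Ising wave functions on nonuniform grids also appear as conformal blocks in Ref. [11].

Section 2 proves Theorem 1. Section 3 constructs the spectral representation, and Sec. 4 extracts and tests the coefficient. Supporting calculations are in the appendices.

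## 2 Interval subsystem: existence of the logarithm

### 2.1 A critical path that halves the chain

Take a ring of $M$ cells, each containing two sites, with
$$\mathcal H_t=-\sum_j\sigma_j^z-\sum_jJ_j\,\sigma_j^x\sigma_{j+1}^x,\qquad 0<t\le1.$$
Here $J_j=1/t$ inside a cell and $J_j=t$ between cells. A *block* is a run of consecutive cells. Constants $c,C,C_q$ are independent of $t$ and of $M$, which is taken large compared with all blocks.

In Majorana variables, $\mathcal H_t=-i\sum a_jB_{jk}b_k$ with $B_{jj}=1$ and $B_{j+1,j}=-J_j$. The ground state has $\langle ia_jb_k\rangle=G_{jk}$, where $G$ is the orthogonal polar factor of $B$. Wick's theorem gives $\langle\prod_{j\in S}\sigma_j^z\rangle=\det G_S$. At cell momentum $0<\theta<2\pi$, with antiperiodic quantization,
$$G(\theta)=\frac1{\mathcal N}\begin{pmatrix}t(1+\omega)&\omega+t^2\omega^2\\-1-t^2\bar\omega&t(1+\omega)\end{pmatrix},\tag{5}$$
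where $\omega=e^{i(\pi-\theta)/2}$ and $\mathcal N^2=(1+t^2)^2+4t^2\sin(\theta/2)$.

This expression extends smoothly to $t=0$. There $\det G_S$ vanishes unless $S$ is a union of cells. For such $S$ it equals the corresponding minor of the uniform chain, whose symbol is $\omega$. Thus the cell parities have the critical Ising law, and each cell carries one further independent fair bit.

Let $I_t(n)$ be the mutual information of two adjacent blocks of $n$ cells, and put $\mathcal I(\ell)=2H_1(A_\ell)-H_1(A_{2\ell})$. As $M\to\infty$,
$$I_1(n)\to\mathcal I(2n),\qquad I_0(n)\to\mathcal I(n).\tag{6}$$
The path therefore performs an exact change of scale.

Write $\psi(D)$ for the ground-state amplitude of the set $D$ of down spins. It is positive on even sets and zero on odd sets. Let $P_A$ be the marginal of $\psi^2$ on $A$. For a pair of sites $e$, its *arc* is the shorter arc joining them and $|e|$ is the length of that arc. A superscript $e$ denotes evaluation with both spins flipped.

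**Lemma 2.**

1. *$\psi^e\le C|e|\psi$, and hence $P_A^e\le C|e|^2P_A$.*
2. *$\partial_t\psi=\sum_e\kappa_e\psi^e$, where $\kappa_e(D)$ depends only on the arc of $e$, satisfies $\kappa_e^e=-\kappa_e$, and obeys $|\kappa_e|\le C_q|e|^{-q}$ for every $q$.*
3. *The mutual information between a block of $k$ cells and any disjoint set is at most $Ck^{2/3}$.*

The proof is in Appendix A. The antisymmetry of $\kappa_e$ gives, for the entropy $H(A)$ of $P_A$,
$$\partial_tH(A)=\sum_eF_e(A),\qquad F_e(A)=\sum_D\kappa_e\,\psi\psi^e\log\frac{P_A^e}{P_A}.\tag{7}$$
By Lemma 2, $|F_e(A)|\le C_q|e|^{-q}$ for every $q$. Also $F_e(A)=0$ if $e$ misses $A$.

### 2.2 Locality of the entropy derivative

**Lemma 3.** *If the arc of $e$ lies in a block $A$, at distance $d\ge1$ from its complement, then*
$$|F_e(A)-F_e(\mathrm{ring})|\le C_q|e|^{-q}d^{-2}.$$

*Proof.* Put $\phi=\sqrt{P_A}$ and
$$\epsilon_e(A)=\sum_{D_A}\phi\phi^e-\sum_D\psi\psi^e.$$
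By Cauchy–Schwarz, $\epsilon_e(A)$ is nonnegative and does not increase when $A$ is enlarged.

**Reduction to $\epsilon_e$.** Set $r=(\psi^e/\psi)/(\phi^e/\phi)$, so that $\mathbb E[r^2\mid D_A]=1$. Since $\kappa_e$ depends only on $D_A$,
$$F_e(\mathrm{ring})-F_e(A)=\mathbb E\Big[\kappa_e\frac{\phi^e}{\phi}\big(2r\log r-r^2+1\big)\Big].$$
The bounds $r-1\le r\log r\le r(r-1)$ show that the last factor has modulus at most $(r-1)^2$. Therefore
$$|F_e(\mathrm{ring})-F_e(A)|\le2\|\kappa_e\|_\infty\,\epsilon_e(A).\tag{8}$$

**Energy inequality.** Let $f\ge0$ be constant on cells and supported in a block $W$. The operator $\mathcal H_f=-i\sum f_jf_k\,a_jB_{jk}b_k$ has lowest eigenvalue $-\|fBf\|_1$. Factor $fBf=(fG|B|^{1/2})(|B|^{1/2}f)$. Cauchy–Schwarz for the trace norm gives
$$\|fBf\|_1\le\tfrac12\sum_{j,k}B_{jk}G_{jk}(f_j^2+f_k^2).$$
Only the weak bonds join different cells, so
$$\mathcal H_f\ \ge\ \langle\psi|\mathcal H_f|\psi\rangle-\frac t2\sum_j(f_{j+1}-f_j)^2.$$

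Evaluate this inequality in the state with amplitudes $\sqrt{P_W}$. Its $\sigma^z$ expectations agree with those of $\psi$. Each bond expectation exceeds that of $\psi$ by $\epsilon_{\{j,j+1\}}(W)$. Since $J_j\ge t$,
$$\sum_jf_jf_{j+1}\,\epsilon_{\{j,j+1\}}(W)\le\frac12\sum_j(f_{j+1}-f_j)^2.\tag{9}$$

Choose a tent of height one and width $R$. The right side is $O(1/R)$, while at least $cR$ translates of each type of bond have $f_jf_{j+1}\ge1/4$. Take $R$ to be a small multiple of $d$, so that every translate of $W$ containing the given bond lies in $A$. Translation invariance and monotonicity then give $\epsilon_e(A)\le Cd^{-2}$ for nearest-neighbour pairs. For bounded $d$ this is trivial.

**Longer pairs.** Let $y(D_A)=\psi(D_A,\cdot)/\phi(D_A)$, a unit vector on the exterior configurations. Then
$$\epsilon_e(A)=\tfrac12\sum_{D_A}\phi\phi^e\,\|y-y^e\|^2.$$
For $e=\{j,k\}$, pass from $y$ to $y^e$ through the pairs $e_i=\{j,i\}$, with $e_j$ empty. Successive pairs differ by one bond. Lemma 2 gives $\phi\phi^e\le C|e|^2\phi^{e_i}\phi^{e_{i+1}}$. Hence
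$$\epsilon_e(A)\le C|e|^3\sum_{j\le i<k}\epsilon_{\{i,i+1\}}(A)\le C|e|^4d^{-2}.$$
Inserting this into Eq. (8) proves the lemma. ∎

We also need control of pairs close to an endpoint.

**Lemma 4.** *Let $A$ have $n$ cells, with $n$ large and even, and let $\tilde A$ be obtained by adding $n$ cells at one end. If $e$ lies within $d\le n^{1/3}$ cells of the other end, then*
$$|F_e(\tilde A)-F_e(A)|\le C_q|e|^{-q}d^{1/2}n^{-1/6}.$$

*Proof.* Split $\tilde A$ into consecutive blocks $A^1,A^2,A^3$ of $d$, $n-d$ and $n$ cells, so that $A=A^1\cup A^2$. Put
$$\iota=\log\frac{P_{\tilde A}\,P_{A^2}}{P_A\,P_{A^2\cup A^3}}.$$
Its mean is the conditional mutual information $I=I(A^1:A^3\mid A^2)$. The two logarithms in Eq. (7) differ by $\iota^e-\iota$. Lemma 2 bounds the difference of the $F_e$ by $C_q|e|^{-q}\,\mathbb E|\iota|$, and Pinsker's inequality gives $\mathbb E|\iota|\le I+\sqrt{2I}$.

Let $\eta_k$ be the entropy gained by adding one cell to a block of $k$ cells. This sequence is nonincreasing by strong subadditivity, so $I\le d(\eta_{n/2}-\eta_{2n})$. The mutual information of adjacent blocks of $n/2$ and $2n$ cells is at least $\frac n2(\eta_{n/2}-\eta_{2n})$. Part 3 of Lemma 2 therefore gives $I\le Cdn^{-1/3}$. ∎

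### 2.3 Convergence under doubling

*Proof of Theorem 1.* For adjacent blocks $A,A'$ of $n$ cells,
$$\partial_tI_t(n)=\sum_e\big[F_e(A)+F_e(A')-F_e(A\cup A')\big].$$
There are three cuts. Put $d=\lceil n^{1/15}\rceil$ and compare this sum for $n$ and $2n$, aligning the middle cuts.

- Pairs not contained within $d$ cells of one cut contribute $O(1/d)$ in total. This follows from Lemma 3 and the rapid decay in $|e|$.
- Near an outer cut, one term vanishes and the other two cancel up to the error of Lemma 4.
- Near the middle cut, doubling $n$ changes the first two terms by the error of Lemma 4. It changes the third by $O(|e|^{-q}n^{-2})$.

The last two classes contribute $O(d^{3/2}n^{-1/6})$ to the difference. Hence $\partial_tI_t(2n)-\partial_tI_t(n)=O(n^{-1/15})$, uniformly in $t$ and $M$. Integrating over $t$ and using Eq. (6) gives
$$\mathcal I(4n)-2\mathcal I(2n)+\mathcal I(n)=O(n^{-1/15}).$$

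These errors are summable along powers of two. The increments $\mathcal I(2^{k+1})-\mathcal I(2^k)$ thus converge exponentially to a limit, which we call $\gamma_1\log2$. In particular $\mathcal I(2^k)=\gamma_1\log2^k+O(1)$.

Let $s_1$ be the entropy rate and $E(\ell)=H_1(A_\ell)-s_1\ell$. Telescoping gives
$$E(\ell)=\sum_{j\ge0}2^{-j-1}\mathcal I(2^j\ell),$$
so Eq. (1) holds for $\ell=2^k$. The entropy increments decrease to $s_1$, so $E$ is nondecreasing. This extends Eq. (1) to every $\ell$. ∎

## 3 Exact spectral representation on an irregular grid

### 3.1 The interval as a strip

The Cauchy family of Ref. [5] is defined by
$$\Big\langle\prod_{j\in S}\sigma_j\Big\rangle=\prod_{j\in S}\ \prod_{k\in\mathbb Z\setminus S}q_{jk},\qquad q_{jk}^2=1-\frac{\nu^2}{(j-k)^2}.\tag{10}$$
Equivalently, each pair of spins is flipped a Poisson number of times with mean $-\frac12\log q_{jk}$. For an interval, the exterior sites combine into a one-site ghost factor. At distance $j$ from an endpoint it is $e^{-\nu^2/(2j)}$ to leading order.

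The quantity $q_{jk}^2$ is a cross-ratio of the segments $[j,j+\nu]$ and $[k,k+\nu]$. In the coordinate $u=\log j$, these segments cover a fraction $\nu$ of the axis and have slowly varying width $\delta\simeq\nu/j$. The ghost factor becomes $e^{-\delta\nu/2}$.

We therefore consider disjoint segments $[u_j,u_j+\delta]$ of equal width, with the same cross-ratio rule:
$$\Big\langle\prod_{j\in S}\sigma_j\Big\rangle=\zeta^{|S|}\prod_{j\in S,\,k\notin S}q_{jk},\qquad q_{jk}^2=1-\frac{\sinh^2(\delta/2)}{\sinh^2[(u_j-u_k)/2]}.\tag{11}$$
Here $\zeta=e^{-\delta w}$. The physical ghost strength is $w=w_0\equiv\nu/2$.

Let $h(w)$ be the entropy per unit length in $u$. Let $h_{\rm flat}(w)$ be the same quantity on the same grid, with $\sinh x$ replaced by $x$ in Eq. (11). The bulk entropy of the chain corresponds to $h_{\rm flat}(0)$. Each of the two endpoints accounts for a range $\log\ell$ of $u$.

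**Universality hypothesis.** *The universal part of the entropy depends on a homogeneous grid only through its covered fraction $\nu$, so that*
$$\gamma(\nu)=2\lim_{\delta\to0}\big[h(w_0)-h_{\rm flat}(0)\big].\tag{12}$$

We apply this to a random grid. Its covered fraction fluctuates only by $O(\sqrt\delta)$ over a fixed length.

### 3.2 Reduction to eigenvalues

Take $2m$ segments, confined to a region of length about $U$ by the measure
$$d\Omega=\prod_{j<k}q_{jk}^{-1}\prod_j\exp\big(-e^{-u_j}-e^{u_j-U}\big)\,du_j,\qquad u_{j+1}-u_j>\delta.$$
We restrict to an even number of down spins, which does not affect the entropy per unit length.

**Proposition 5.** *To each grid and even spin configuration one can assign angles $\theta_1,\dots,\theta_m\in[0,\pi]$ such that*
$$P(\sigma\mid u)=\prod_{k=1}^m\zeta\Big[\sinh^2\frac{\delta w}2+\sin^2\frac{\theta_k}2\Big].\tag{13}$$
*For every bounded symmetric function $F$ of the angles,*
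$$\int d\Omega\sum_{\sigma\ \rm even}F=\frac1{m!}\int F\prod_{k=1}^m\frac{4\sinh(\delta/2)\,K_0\big(4e^{(\Theta_k-U)/2}\big)}{\sin\theta_k\sqrt{\sin^2\theta_k+\sinh^2(\delta/2)}}\,d\theta_k.\tag{14}$$
*Here $K_0$ is the modified Bessel function, and*
$$\Theta_k=\Phi(2\theta_k)+\sum_{l\ne k}\big[\Phi(\theta_k-\theta_l)+\Phi(\theta_k+\theta_l)\big],\qquad \Phi(\theta)=\log\Big[1+\frac{\sinh^2(\delta/2)}{\sin^2(\theta/2)}\Big].$$

The proof is in Appendix B. By Eq. (13), $\log P$ is a sum of one-eigenvalue terms. The entropy consequently requires only the mean density of angles.

### 3.3 Thermodynamic limit

Weight Eq. (14) by $P(\sigma\mid u)$ and by a fugacity for each pair of segments. For large $U$, the factor $2K_0$ is approximately $U-\Theta_k$ where this is positive, and is negligible otherwise.

Let $U\rho(\theta)$ be the density of angles, extended evenly to the circle. Then $\Theta_k\simeq U(\Phi*\rho)(\theta_k)$. As in Ref. [9], the free energy per unit length is the maximum of the concave functional
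$$\int_0^\pi\rho\Big[1+\log\frac{f\,(1-\Phi*\rho)}{\rho}\Big]d\theta,\qquad f=\frac{4z\zeta}{\delta}\,\frac{\sinh^2(\delta w/2)+\sin^2(\theta/2)}{|\sin\theta|\sqrt{\sin^2\theta+\sinh^2(\delta/2)}},$$
where $z$ is the rescaled fugacity. With $n=\rho/(1-\Phi*\rho)$, stationarity gives
$$n=f\,e^{-\Phi*n},\qquad \rho=z\partial_zn.\tag{15}$$
The entropy per unit length, averaged over grids, is
$$h(w)=-\int_0^\pi\rho(\theta)\log\Big\{\zeta\Big[\sinh^2\frac{\delta w}2+\sin^2\frac\theta2\Big]\Big\}d\theta.\tag{16}$$
Since $P$ is normalized on each grid, the total density $\int\rho$ is independent of $w$.

## 4 The universal coefficient

### 4.1 Continuum limit

The kernel $\Phi$ has width $\delta$ and integral $2\pi\delta$. At fixed $\theta$, Eq. (15) therefore becomes local as $\delta\to0$. With $N=2\pi\delta n$ and $pe^p=2\pi z$,
$$Ne^N=\frac{pe^p}{\cos^2(\theta/2)},\qquad \rho=\frac1{2\pi\delta}\,\frac N{1+N}.$$
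The covered fraction is
$$\nu=2\delta\int_0^\pi\rho\,d\theta=\frac1\pi\int_0^\pi\frac N{1+N}\,d\theta.\tag{17}$$
The substitution $N=p+s$ gives Eq. (2).

Near $\theta=0$, set $\theta=\delta\lambda$. From now on $n$ and $\rho$ denote densities per unit $\lambda$. Equation (15) becomes exactly Eq. (3).

The region $\theta=O(1)$ depends on $w$ only through $\zeta=1-\delta w+\cdots$. Its contributions to both the entropy and the total density are affine in $w$, up to vanishing terms. Because the total density is fixed, the excess
$$\mu(w)=\int_0^\infty(\rho-\rho_\infty)\,d\lambda$$
is also affine. Equation (16) therefore reduces to
$$h(w)=\mathcal E(w)+\text{affine terms}+o(1),\qquad \mathcal E(w)=-\int_0^\infty(\rho-\rho_\infty)\log(w^2+\lambda^2)\,d\lambda.\tag{18}$$
All cutoff dependence lies in the affine terms.

### 4.2 Removal of the bulk term

The affine terms can be fixed at large $w$. Relative to the flat model, the strip lacks flips of pairs at separations of order one. Their total rate at one segment is
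$$\frac{\delta\nu}4\int_{-\infty}^\infty\Big[\frac1{s^2}-\frac1{4\sinh^2(s/2)}\Big]ds=\frac{\delta w_0}2.$$
The ghost flips that segment at rate $\delta w/2$.

For $w\gg1$ the correlation length is $O(1/w)$, and each missing pair flip acts as two independent ghost flips. The strip then becomes equivalent to the flat model at $w-w_0$. Thus
$$\Delta(w)=\lim_{\delta\to0}\big[h(w)-h_{\rm flat}(w-w_0)\big]$$
satisfies $\Delta(\infty)=0$, while Eq. (12) reads $\gamma=2\Delta(w_0)$.

At large $w$, the solution of Eq. (3) tends to a scaling function of $\xi=\lambda/w$:
$$\rho_0(\xi)=\frac1{2\pi}\frac N{1+N},\qquad Ne^N=pe^p(1+\xi^{-2}).\tag{19}$$
The flat model has no length scale other than $1/w$ in the continuum. Up to affine terms, its entropy is therefore
$$\mathcal E_{\rm flat}(w)=-\int_0^\infty\big[\rho_0(\lambda/w)-\rho_\infty\big]\log(w^2+\lambda^2)\,d\lambda.$$
This has the form $w(\alpha\log w+\beta)$ and vanishes as $w\to0$.

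Appendix C carries the large-$w$ expansion one order further and finds
$$\mu(w_0)=0,\qquad \lim_{w\to\infty}\big[\mathcal E(w)-\mathcal E_{\rm flat}(w-w_0)\big]=-\tfrac12(w_0-\pi\rho_\infty)^2.\tag{20}$$
The condition $\Delta(\infty)=0$ now fixes both affine coefficients:
$$\Delta(w)=\mathcal E(w)-\mathcal E_{\rm flat}(w-w_0)+\tfrac12(w_0-\pi\rho_\infty)^2.$$
Setting $w=w_0$ and doubling gives Eq. (4).

### 4.3 Two analytic checks

**The linked expansion.** Put $a=\nu^2/4$. Since $\mu(w_0)=0$, Eq. (4) is equivalent to
$$\gamma=a+\pi^2\rho_\infty^2-2\int_0^\infty\Big[\rho\log\Big(1+\frac{\lambda^2}a\Big)-\rho_\infty\log\frac{\lambda^2}a\Big]d\lambda.$$
This form is insensitive to the narrow peak of $\rho$ at the origin.

Keep first order in the fugacity at fixed $w$, and then set $z=w^2=a$. At this order $\rho_\infty=a$, the term $\rho_\infty^2$ is dropped, and $\rho$ is the prefactor of the exponential in Eq. (3). Use
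$$\int_0^\infty\Big(\frac\lambda{\sqrt{\lambda^2+1/4}}-1\Big)\log\frac{\lambda^2}a\,d\lambda=1+\frac12\log a.$$
The result is $-a(1+\log a)-2I_2$, where
$$I_2=a\int_0^\infty\frac{(a+\lambda^2)\log(a+\lambda^2)-a\log a-\lambda^2\log\lambda^2}{\lambda\sqrt{\lambda^2+1/4}}\,d\lambda.$$
The substitution $\lambda^2=t/(1-t)^2$ turns $I_2$ into the two-vertex period of Ref. [5]. We recover exactly $\gamma_E(\nu)-\kappa_3^+(\nu)$, as a function of $\nu$.

**The limit $\nu\to1$.** This limit lies beyond every finite order of the fugacity expansion, but it can be calculated directly. To first order in $1-\nu$, Eq. (10) equals $(1-\nu)/r$ when $S$ is a run of $r$ sites, and vanishes for all other nonempty $S$. Expanding the entropy about the uniform distribution gives
$$H_1=\ell\log2-\frac{(1-\nu)^2}2\sum_{r=1}^\ell\frac{\ell-r+1}{r^2}+\cdots.$$
Hence $\gamma\simeq(1-\nu)^2/2$.

In the integral equation, $p\simeq1/(1-\nu)$ is large. At leading order Eq. (3) gives
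$$\varphi*\Big(n-\frac p{2\pi}\Big)=\frac12\log\Big(1+\frac1{4\lambda^2}\Big).$$
Since $\hat\varphi(k)=2\pi(1-e^{-|k|})/|k|$, the Fourier transform of $n-p/2\pi$ is $\frac14[1+\tanh(|k|/4)]$.

Away from the origin, the second equation in (3) gives $\varphi*(\rho-\rho_\infty)=2\pi p^{-2}(n-p/2\pi)$. The remaining delta function at the origin is fixed by $\mu(w_0)=0$. Thus
$$\widehat{\rho-\rho_\infty}(k)=\frac{|k|\tanh(|k|/4)}{4p^2(1-e^{-|k|})}.$$
The first term of Eq. (4) is $O(p^{-4})$. The second gives
$$\gamma\simeq2\int_0^\infty\widehat{\rho-\rho_\infty}(k)\,e^{-k/2}\frac{dk}k=\frac1{2p^2}\int_0^\infty\frac{dk}{4\cosh^2(k/4)}=\frac1{2p^2}.$$
This agrees with the direct calculation, including its prefactor.

## 5 Discussion and conclusions

The logarithmic law for the interval Shannon entropy holds without a scaling assumption. Its proof rests on Eq. (9), obtained by using the square root of a measured marginal as a trial wave function. The inequality converts a small local energy excess into locality of the Born distribution.

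The coefficient follows from a change of variables that makes $\log P$ additive. The nested endpoint singularities of the linked expansion are then contained in one integral equation and need no separate subtraction. The expansion of Ref. [5] supplies one check on the result, and the weakly correlated limit supplies another.

The main remaining step is to make this evaluation rigorous, particularly Eq. (12). The proof of Lemma 3 uses a nearest-neighbour parent Hamiltonian, which we do not have for the irregular grid. A numerical solution of Eq. (3) would provide a further parameter-free test against $\gamma_1=0.06002036(3)$ from Ref. [3]. We do not claim an elementary closed form, or convergence of the bounded remainder in Eq. (1).

## Appendix A: Lattice estimates

The symbol of $B$ is
$$B(\theta)=\begin{pmatrix}1&-te^{-i\theta}\\-1/t&1\end{pmatrix},\qquad \det B=2\omega\sin(\theta/2).$$
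Its singular values $\beta_\pm$ obey $t^2(\beta_+\pm\beta_-)^2=(1+t^2)^2\pm4t^2|\sin(\theta/2)|$. The $2\times2$ identity $G=[B+\omega(\operatorname{adj}B)^\dagger]/(\beta_++\beta_-)$ gives Eq. (5). We now prove the three parts of Lemma 2.

### A.1 Cost of a pair flip

Put $R(D)=\psi(D)/\psi(\varnothing)$. The ground state is the normalized limit of $e^{-T\mathcal H_t}|\varnothing\rangle$. Its Trotter expansion in the $\sigma^x$ basis expresses $R(D)$ as a boundary correlation of a classical ferromagnet. Griffiths' second inequality [12] gives
$$R(D\triangle D')\ge R(D)R(D').\tag{21}$$

The Born probabilities are $2^{-2M}\det(1+\Sigma G)$, with $\Sigma=\operatorname{diag}(\sigma_j)$. Hence $R(D)^2=\det\Lambda_D$, where $\Lambda=(1-G)(1+G)^{-1}$ is antisymmetric. In particular $R(\{j,k\})=|\Lambda_{jk}|$. From Eq. (5),
$$\Lambda_{11}(\theta)=\Lambda_{22}(\theta)=-\frac{i\mathcal N}{\mathcal N+2t}\tan\frac{\pi-\theta}4,\qquad \operatorname{Re}\Lambda_{21}(\theta)=\frac{1-t^2+2t^2\sin(\theta/2)}{\mathcal N+2t}.$$

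The diagonal symbol is smooth except for a jump of size $j_t=2(1+t^2)/(1+t)^2\ge1$ at $\theta=0$. Its matrix element at cell separation $r\le M/2$ therefore has modulus $j_t/[2M\sin(\pi r/M)]+O(r^{-2})$. This is at least $c/r$ for $r\ge r_0$, with $r_0$ fixed. The off-diagonal formula gives $R\ge c$ for the pair inside a cell.

Every pair is the symmetric difference of at most three such pairs, with at most one of unbounded length. Equation (21) gives $R(e)\ge c/|e|$, and then $\psi\ge c|e|^{-1}\psi^e$. Squaring and summing over exterior spins gives the bound for $P_A$.

### A.2 A rapidly decaying generator

A dot denotes $\partial_t$. For $|\theta|\le\pi/2$, let $\Pi$ project onto the smaller eigenvalue of $t^2B^\dagger B$. The eigenvalues are uniformly separated, so $\Pi$ is smooth for $0\le t\le1$.

Let $\tilde G$ be Eq. (5) continued through $\theta=0$ from the right. For $\theta<0$ the continuation reverses the sign of $\beta_-$, so $G=\tilde G(1-2\Pi)$. Choose a smooth even cutoff $\chi$, supported in this range and equal to one near zero. Set
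$$K_b=\chi[\dot\Pi,\Pi],\qquad K_a=(\dot G+GK_b)G^\dagger.$$

Near zero, $K_b$ is Kato's parallel transport and satisfies $[K_b,\Pi]=\dot\Pi$. Consequently $K_a=(\dot{\tilde G}+\tilde GK_b)\tilde G^\dagger$ on both sides of zero. Both symbols are thus smooth, periodic and anti-Hermitian. They are also conjugated by $\theta\to-\theta$. In position space they are real antisymmetric matrices whose entries decay faster than every power of the ring distance.

Since $\dot G=K_aG-GK_b$, the real normalized Gaussian state satisfies
$$\dot\psi=\frac14\sum_{j,k}\big[(K_a)_{jk}a_ja_k+(K_b)_{jk}b_jb_k\big]\psi.$$
Each bilinear is a real antisymmetric operator that flips $j$ and $k$, with a sign determined by the spins along an arc joining them. In the even sector the shorter arc may be used. This proves part 2.

### A.3 An a priori information bound

By Holevo's bound [13], the mutual information is at most the entanglement entropy of the block $A$. If $s_i$ are the singular values of $G_A$, that entropy is the sum of the binary entropies of $(1+s_i)/2$. It is at most
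$$\sum_i\sqrt{1-s_i^2}\le\Big(2k\sum_{j\in A,\,l\notin A}G_{jl}^2\Big)^{1/2}.$$
The symbol has uniformly bounded variation, so $|G_{jl}|\le C/|j-l|$ in ring distance. The bound is therefore $O(\sqrt{k\log(k+1)})$, which proves part 3. ∎

## Appendix B: Proof of the spectral identity

### B.1 The orthogonal Cauchy matrix

Put $x_j=e^{u_j}$, $X=\operatorname{diag}(x_j)$ and $g=e^{-\delta}$. Disjointness of the segments means that the numbers $gx_j$ interlace the $x_j$. There is then a unique positive vector $v$ such that $X-vv^T$ has eigenvalues $gx_j$. Its normalized eigenvectors form the orthogonal matrix
$$O_{ij}=\frac{v_ic_j}{x_i-gx_j},\qquad v_i^2=\frac{\prod_j(x_i-gx_j)}{\prod_{j\ne i}(x_i-x_j)},\qquad c_j^2=\frac{\prod_i(x_i-gx_j)}{\prod_{i\ne j}g(x_i-x_j)},$$
with $c_j>0$.

These formulas give $O_{jj}=\prod_{k\ne j}q_{jk}$. Cauchy's determinant formula then gives $\det O_S=\prod_{j\in S,k\notin S}q_{jk}$. Thus Eq. (11) is the law
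$$P(\sigma\mid u)=2^{-2m}\det(1+\zeta Q),\qquad Q=O\Sigma.$$
For even configurations $Q\in SO(2m)$. Writing its eigenvalues as $-e^{\pm i\theta_k}$ proves Eq. (13).

The matrices $O\Sigma$ are precisely the orthogonal solutions of
$$X-gQXQ^T=vv^T.\tag{22}$$

### B.2 Two evaluations of one measure

Take Haar measure $dQ$ on $SO(2m)$ and Lebesgue measures on vectors and symmetric matrices. Consider the rotation-invariant measure
$$dQ\,dv\,dX\;\delta(X-gQXQ^T-vv^T).$$
For fixed $Q$ and $v$, Eq. (22) has one solution $X$, which is positive definite almost everywhere. We suppress factors depending only on $m$ and $\delta$.

**Diagonalizing $X$.** This produces the Vandermonde factor $\mathcal V(x)$. Let $y_j$ be the eigenvalues of $X-vv^T$. The integral over $Q$ gives $\mathcal V(y)^{-1}\prod_j\delta(y_j-gx_j)$, together with the sum over even $\sigma$.

Differentiating $v_i^2=\prod_j(x_i-y_j)/\prod_{j\ne i}(x_i-x_j)$ and applying Cauchy's formula gives
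$$dv\propto\mathcal V(y)\prod_{i,j}|x_i-y_j|^{-1/2}\,dy.$$
The measure is consequently
$$\frac{\mathcal V(x)\,dx}{\prod_{i,j}|x_i-gx_j|^{1/2}}\ \propto\ \sqrt{\det X}\,\prod_{j<k}q_{jk}^{-1}\prod_jdu_j,\tag{23}$$
summed over even $\sigma$.

**Diagonalizing $Q$.** Let $r_k$ be the length of the projection of $v$ onto the $k$th invariant plane, so that $dv\propto\prod_kd(r_k^2)$. Weyl's integration formula supplies
$$\prod_{k<l}\prod_\pm|1-e^{i(\theta_k\pm\theta_l)}|^2\,d\theta.$$
Integration over $X$ divides this by
$$\prod_k|1-ge^{2i\theta_k}|^2\prod_{k<l}\prod_\pm|1-ge^{i(\theta_k\pm\theta_l)}|^2.$$

In the complex eigenbasis, $X_{\alpha\beta}=v_\alpha\bar v_\beta/(1-ge^{i(\theta_\alpha-\theta_\beta)})$. Here the indices run over $\pm k$, with $\theta_{-k}=-\theta_k$ and $|v_{\pm k}|^2=r_k^2/2$. Use $e^{\Phi(\theta)}=|1-ge^{i\theta}|^2/(g|1-e^{i\theta}|^2)$ and Cauchy's formula once more. This yields
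$$\det X\propto\prod_kr_k^4e^{-\Theta_k},\qquad \operatorname{Tr}X=\sum_k\frac{r_k^2}{1-g},\qquad \operatorname{Tr}X^{-1}=\sum_k\frac{4(1-g)e^{\Theta_k}}{r_k^2}.$$

On division by $\sqrt{\det X}$, all factors coupling different angles cancel. Comparison with Eq. (23) shows that $\prod q_{jk}^{-1}\prod du_j$, summed over even $\sigma$, becomes
$$\frac1{m!}\prod_k\frac{2\sinh(\delta/2)\,d\theta_k\,d\log r_k^2}{\sin\theta_k\sqrt{\sin^2\theta_k+\sinh^2(\delta/2)}}.$$
The constant is fixed by taking widely separated pairs. For one pair at separation $s$, one has $|\cos\theta|=q_{12}$ and $\sin\theta=\sinh(\delta/2)/\sinh(s/2)$, which gives the displayed factor directly.

Finally, the walls contribute $\exp(-\operatorname{Tr}X^{-1}-e^{-U}\operatorname{Tr}X)$. Integrating each $\log r_k^2$ gives $2K_0(4e^{(\Theta_k-U)/2})$. This proves Eq. (14). ∎

## Appendix C: Expansion at large ghost strength

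Set $\xi=\lambda/w$ and $V=\log(1+\xi^{-2})$, with primes denoting $\partial_\xi$. Define the Hilbert transform by
$$\mathsf Hf(\xi)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(\eta)}{\xi-\eta}\,d\eta.$$
Since $\hat\varphi(k)=2\pi-\pi|k|+\cdots$, Eq. (3) gives $n=n_0+n_1/w+\cdots$, with
$$\log n_0+2\pi n_0=\log z+V,\qquad n_1=\pi\rho_0\,\mathsf Hn_0'.$$
Here $\rho_0=z\partial_zn_0$ is the function in Eq. (19), and $n_0'=\rho_0V'$.

The substitution $\xi=\cot(\theta/2)$ in Eq. (17) gives
$$\int_{-\infty}^\infty\frac{\rho_0\,d\xi}{1+\xi^2}=w_0.\tag{24}$$
Partial fractions for $V'=-2/\xi+2\xi/(1+\xi^2)$, together with the evenness of $\rho_0$, then give
$$\pi\mathsf Hn_0'=V'\big(\pi\mathsf H\rho_0+w_0\xi\big).$$
Apply $z\partial_z$ to $n_1=\pi\rho_0\mathsf Hn_0'$ and use $V'z\partial_z\rho_0=\rho_0'$. The first correction to the density is $\rho_1=w_0\xi\rho_0'+(\pi\rho_0\mathsf H\rho_0)'$. Equivalently,
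$$\rho(\lambda)=\rho_0\Big(\frac\lambda{w-w_0}\Big)+\partial_\lambda\big[\pi\rho_0\,\mathsf H\rho_0\big]+\cdots.\tag{25}$$

The total derivative carries no mass, because $\mathsf H\rho_0$ vanishes at zero and infinity. The expansion is nonuniform at $\lambda=O(1)$, but there both $\rho$ and $\rho_0$ tend to the saturation value $1/2\pi$. That region contributes vanishing mass. Since $\mu$ is affine, it must equal $(w-w_0)\int_0^\infty(\rho_0-\rho_\infty)\,d\xi$. In particular $\mu(w_0)=0$.

The terms proportional to $\log w$ now cancel in $\mathcal E(w)-\mathcal E_{\rm flat}(w-w_0)$. By Eq. (25), its limit is
$$-2w_0\int_0^\infty\frac{\rho_0-\rho_\infty}{1+\xi^2}\,d\xi+2\pi\int_0^\infty\frac{\xi\,\rho_0\,\mathsf H\rho_0}{1+\xi^2}\,d\xi.$$
The first term is $-w_0(w_0-\pi\rho_\infty)$ by Eq. (24).

For the second, $Y=\rho_0+i\mathsf H\rho_0$ is analytic in the upper half-plane, with $Y(i)=w_0/\pi$ and $Y(\infty)=\rho_\infty$. Integrating $(Y^2-\rho_\infty^2)\,\xi/(1+\xi^2)$ by residues and taking the imaginary part gives $\frac12(w_0^2-\pi^2\rho_\infty^2)$. The two terms add to the limit in Eq. (20).
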